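\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Wild Galois representations with large inertia image:\\
a proof by two principal divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

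\begin{abstract}
Coppola determined the $\ell$-adic Galois representation of a hyperelliptic
curve $y^2=f(x)$ over a $p$-adic field, when $f$ has degree $p$ and the image
of inertia is finite of maximal order. We give a short proof of her theorem,
valid for all odd $p$ at once. The divisors of two explicit functions on the
reduced curve express Frobenius as a Gauss sum in a generator of wild inertia,
and the representation can be read off from this identity. No point counting,
$4$-torsion or classification of irreducible representations is needed.
\end{abstract}

\section{Introduction}\label{intro}

Let $p$ be an odd prime and $K$ a finite extension of $\Q_p$. A square-free
polynomial $f\in K[x]$ of degree $p$ defines a \emph{hyperelliptic curve}
\[
X: y^2=f(x),
\]
which we always take to be smooth and projective. It has genus $(p-1)/2$ and a
single point $\infty$ at infinity. The points of its \emph{Jacobian} $\Jac(X)$
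over $\overline K$ are the divisor classes of degree zero, and they are
generated by the classes $[P-\infty]$. For a prime $\ell\neq p$, the group
$G_K=\Gal(\overline K/K)$ acts on the Tate module
$T_\ell\Jac(X)=\varprojlim_m\Jac(X)[\ell^m]$. This gives a representation
\[
\rho_\ell:G_K\longrightarrow
\GL\bigl(T_\ell\Jac(X)\otimes\overline\Q_\ell\bigr)
\]
of dimension $p-1$. All representations below are over $\overline\Q_\ell$.

We write $v$ for the valuation of $\overline K$ with $v(K^\times)=\Z$, and
$\equiv$ for congruence modulo its maximal ideal. The residue field $k$ of $K$
has $p^n$ elements, where $n=f_{K/\Q_p}$ is the inertia degree. The inertia
subgroup is $I_K=\Gal(\overline K/K^{nr})$, and $\Frob_K$ is any element of
$G_K$ inducing $x\mapsto x^{p^n}$ on $\overline k$. The notation $G_F$, $I_F$,
$\Frob_F$ has the same meaning for a finite extension $F$ of $K$.

Coppola \cite{Cop} determined $\rho_\ell$ when $X$ has potentially good
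reduction and $\rho_\ell(I_K)$ has the maximal order $2p(p-1)$. She finds the
image of inertia from the cluster picture \cite{DDMM} and the $4$-torsion field
of $\Jac(X)$. The eigenvalues of Frobenius come from the Weil conjectures and a
congruence modulo $4$. She then classifies the irreducible representations of
two finite groups. For odd $n$ two candidates survive, and these are separated
by an induced character computation and a twisted point count, with an
auxiliary curve used to pass from $n=1$ to general $n$. The case $p=3$ rests on
the earlier paper \cite{Cop3}. The general method of \cite{DD,BDW} also works
by counting points, as does Melninkas's calculation of the relevant traces for
$p\equiv1\pmod 4$ in \cite[\S3]{Mel}.

Here we replace these steps by one identity. The curve $X$ reduces, over a
suitable extension, to $y^2=x^p-x$. On the Jacobian of that curve, the maps
$S(x,y)=(x+1,y)$ and $\Phi(x,y)=(x^p,y^p)$ satisfy
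\[
\Phi=-\sum_{a\in\F_p}\leg{a}{p}S^a .
\]
So Frobenius is known as an operator, and no sign is left to determine.

The identity is not new. It is the quadratic case of a theorem of Coleman
\cite[Theorem~A]{Col} (see also \cite[\S6]{OY}), and on eigenvalues it goes
back to Davenport and Hasse \cite{DH}; we include its short proof. We also keep
Coppola's good model and the congruence behind it, and we compute the Galois
action on the model by lifting, acting and reducing, as in \cite{Cop,DDM}.
These steps too are proved in full. Our contribution is to deduce the theorem
from the identity, together with direct arguments for the structure of the
Galois group, for faithfulness and for uniqueness. Beyond the basic theory of
local fields and of characters of finite groups, we quote two standard facts:
good reduction preserves the prime-to-$p$ torsion of a Jacobian, and the square
of a quadratic Gauss sum is $\leg{-1}{p}p$.

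Section \ref{statement} states the theorem. Section \ref{inertia} deals with
the Galois group, using only the roots of $f$. Section \ref{frobenius} contains
the geometry and settles the case of even $n$, and Section \ref{odd} settles
odd $n$. Section \ref{applications} records two explicit descriptions of the
representation.

\section{Statement of the main results}\label{statement}

Let $\Delta$ be the discriminant of $f$. Our standing hypothesis is:
\[
f\text{ is monic and irreducible over $K$, of degree }p,
\text{ and }\gcd(v(\Delta),p-1)=1. \tag{$*$}
\]
In particular $v(\Delta)$ is odd. Potentially good reduction is also assumed in
\cite{Cop}, but we shall see that it follows from $(*)$.

Let $M$ be the splitting field of $f$. Let $N$ be the field generated over $K$
by the square roots of all differences of roots of $f$. It contains $M$,
because the sum of the roots lies in $K$. Put $G=\Gal(N/K)$, and let $I_G$ be
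its inertia subgroup.

\begin{prop}\label{fields}
Assume $(*)$. Then $I_G$ has an element $\sigma$ of order $p$. For any such
$\sigma$, the roots of $f$ can be labelled $\alpha_i$, $i\in\F_p$, so that
$\sigma\alpha_i=\alpha_{i+1}$. The field $F=M(\sqrt{\alpha_2-\alpha_1})$ is
totally ramified of degree $2p(p-1)$ over $K$. The extension $N/F$ is
unramified, of degree $1$ if $n$ is even and of degree $2$ if $n$ is odd.
\end{prop}

Fix such a $\sigma$ and such a labelling. For even $n$ we have $G=I_G$. For odd
$n$ we have $G=I_G\rtimes\langle\phi\rangle$, where $\phi$ is the non-trivial
element of $\Gal(N/F)$.

Put $p^*=\leg{-1}{p}p$ and fix either square root
$\sqrt{p^*}\in\overline\Q_\ell$. As this is an $\ell$-adic unit, there is a
unique continuous unramified character $\chi$ of $G_K$ with
\[
\chi(\Frob_K)=\bigl(\sqrt{p^*}\bigr)^{n}.
\]

\begin{theorem}[Coppola \cite{Cop}]\label{main}
Assume $(*)$ and let $\ell\ne p$. Then $\rho_\ell$ is irreducible, and
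$\rho_\ell=\chi\otimes\psi$ for a faithful irreducible representation $\psi$ of
$G$ of dimension $p-1$. Up to isomorphism:
\begin{enumerate}
\item for even $n$, $\psi$ is the only such representation of $G=I_G$;
\item for odd $n$, $\psi$ is the only such representation of
$G=I_G\rtimes\langle\phi\rangle$ with $\tr\psi(\sigma\phi)=-\sqrt{p^*}$.
\end{enumerate}
\end{theorem}

In \cite{Cop} the theorem is also asserted under a seemingly more general
hypothesis, which characterises maximal inertia image. Remark \ref{maximal}
shows that this case is included.

\section{The inertia group}\label{inertia}

\subsection{Proof of Proposition \ref{fields}}

The group $Z=\Gal(N/M)$ is an elementary abelian $2$-group, since $N/M$ is
generated by square roots.

As $I_G$ is normal in $G$ and $G$ is transitive on the $p$ roots, $I_G$ either
fixes every root or is transitive. In the first case $\Delta$ would be a square
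in $K^{nr}$, although $v(\Delta)$ is odd. So $I_G$ is transitive, and it has an
element $\sigma$ of order $p$. No such element lies in $Z$, so $\sigma$
permutes the roots cyclically. Label them as in the proposition, and put
\[
\delta=\alpha_2-\alpha_1,\qquad s=\sqrt\delta,\qquad F=M(s).
\]

\begin{lemma}\label{roots}
\begin{enumerate}
\item We have $\sigma(z)/z\equiv1$ for all $z\in N^\times$.
\item We have $(\alpha_i-\alpha_j)/\delta\equiv i-j$ for all $i,j\in\F_p$.
\item Each $\gamma\in G$ permutes the labels of the roots by an affine map
$i\mapsto a_\gamma i+b_\gamma$, where $a_\gamma\in\F_p^\times$ is the residue
of $\gamma(\delta)/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unit $u=\sigma(z)/z$ satisfies
$1=\prod_{j=0}^{p-1}\sigma^j(u)\equiv u^p$, because $\sigma\in I_G$. Hence
$u\equiv1$, which is (i). It follows that
$(\alpha_{i+1}-\alpha_i)/\delta=\sigma^{i-1}(\delta)/\delta\equiv1$ for all
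$i$, and summing gives (ii). For (iii), write
$\gamma\alpha_i=\alpha_{\gamma(i)}$. By (ii), the residue $a_\gamma$ of
$\gamma(\delta)/\delta$ lies in $\F_p^\times$, and
\[
\gamma(i)-\gamma(0)\equiv\frac{\gamma(\alpha_i-\alpha_0)}{\delta}
=\frac{\gamma(\delta)}{\delta}\,
\gamma\Bigl(\frac{\alpha_i-\alpha_0}{\delta}\Bigr)\equiv a_\gamma i.
\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{fields}]
The field $N$ is generated over $F$ by the square roots of the units
$(\alpha_i-\alpha_j)/\delta$, $i\neq j$, whose residues run through
$\F_p^\times$. So $N/F$ is unramified, and its residue extension is obtained by
adjoining $\F_{p^2}$.

The ramification index $e$ of $F/K$ therefore equals $|I_G|$, and is divisible
by $p$. By Lemma \ref{roots}(ii) we have $v(\Delta)=2p(p-1)v(s)$. Since
$e\,v(s)\in\Z$ and $v(\Delta)$ is prime to $2(p-1)$, the index $e$ is also
divisible by $2(p-1)$. With Lemma \ref{roots}(iii) we get
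\[
2p(p-1)\le e\le[F:K]\le2[M:K]\le2p(p-1).
\]
Thus equality holds throughout and $F$ has residue field $k$. Finally
$[N:F]=[k\F_{p^2}:k]$, which is $1$ for even $n$ and $2$ for odd $n$.
\end{proof}

We record two consequences. First, $M/K$ is totally ramified of degree
$p(p-1)$, so $I_G$ surjects onto $\Gal(M/K)$, which is the full affine group of
$\F_p$. In particular $a_\gamma$ takes every value in $\F_p^\times$ as $\gamma$
runs through $I_G$. The Sylow subgroup $\langle\sigma\rangle$ of $I_G$ is the
wild inertia group, so it is normal in $G$. Comparing actions on the roots
gives
\begin{equation}\label{conj}
\gamma\sigma\gamma^{-1}=\sigma^{a_\gamma}\qquad(\gamma\in G).
\end{equation}

Secondly, $Z\cap I_G$ has order $2$; call its generator $\nu$. As $N/F$ is
unramified, $\nu$ acts non-trivially on $F$, so $\nu(s)=-s$. Since
$|Z|=2[N:F]$,
\begin{equation}\label{Z}
Z=\{1,\nu\}\quad(n\text{ even}),\qquad
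Z=\{1,\nu,\phi,\nu\phi\}\quad(n\text{ odd}).
\end{equation}

\begin{rmk}\label{maximal}
The other hypothesis considered in \cite{Cop} is that $v(\Delta)$ is odd and
that $f$ has Galois group $C_p\rtimes C_{p-1}$ over $K^{nr}$. This implies
$(*)$. Indeed $f$ is then irreducible, and Lemma \ref{roots} applies, since it
used only irreducibility and the parity of $v(\Delta)$. So $I_G$ induces the
full affine group on the roots. Let $d=\gcd(v(\Delta),p-1)$. The element
$\delta^{p(p-1)/d}$ has valuation $v(\Delta)/d\in\Z$, so it is a unit times an
element of $K$. Hence $a_\gamma^{p(p-1)/d}=1$ for all $\gamma\in I_G$. Taking
$a_\gamma$ to be a generator of $\F_p^\times$ gives $d=1$.
\end{rmk}

\subsection{The representations of $I_G$ of dimension $p-1$}

\begin{lemma}\label{reps}
Let $W$ be a representation of $I_G$ of dimension $p-1$ on which $\sigma$ acts
non-trivially. Then $W$ is irreducible, and the eigenvalues of $\sigma$ on $W$
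are the primitive $p$-th roots of unity, each occurring once. Up to
isomorphism, $I_G$ has at most one faithful representation of dimension $p-1$.
\end{lemma}

\begin{proof}
Take an irreducible summand of $W$ on which $\sigma$ has an eigenvalue
$\zeta\ne1$. By \eqref{conj}, $\sigma$ is conjugate in $I_G$ to $\sigma^a$ for
every $a\in\F_p^\times$. So all $p-1$ powers $\zeta^a$ are eigenvalues of
$\sigma$ on this summand, which must be the whole of $W$.

The squares of the dimensions of the irreducible representations of $I_G$ add
up to $2p(p-1)$. Those factoring through the proper quotient $\Gal(M/K)$
account for $p(p-1)$. The remainder $p(p-1)$ is less than $2(p-1)^2$, so there
cannot be two faithful ones of dimension $p-1$.
\end{proof}

\section{The good model and Frobenius as a Gauss sum}\label{frobenius}

Let $C$ be the hyperelliptic curve $y^2=x^p-x$ over $\F_p$, and put
$V=T_\ell\Jac(C)\otimes\overline\Q_\ell$. The morphisms
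\[
S(x,y)=(x+1,y),\qquad \Phi(x,y)=(x^p,y^p)
\]
of $C$ fix $\infty$. We use the same letters for their action by push-forward
on $\Jac(C)$ and on $V$. The involution $(x,y)\mapsto(x,-y)$ acts as $-1$.

\subsection{The good model}

Following \cite{Cop}, substitute $x=\alpha_1+\delta u$ and $y=s^pw$. Over $F$
the equation of $X$ becomes
\[
w^2=h(u),\qquad
h(u)=\prod_{i\in\F_p}\Bigl(u-\frac{\alpha_i-\alpha_1}{\delta}\Bigr).
\]
By Lemma \ref{roots}(ii), $h$ has coefficients in the ring of integers $\OK_F$
and reduces to the separable polynomial $u^p-u$. Together with the usual chart
at infinity, this equation therefore defines a smooth proper model of $X_F$
over $\OK_F$, with special fibre $C_k$. A point $(u,w)\in X(\overline K)$ with
$u$ integral reduces coordinatewise, and all other points reduce to $\infty$.

We use the following standard fact. For a smooth proper model of a
geometrically connected curve, reduction of points, extended linearly to
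divisors, induces a homomorphism between the groups of geometric points of the
two Jacobians, and this homomorphism is bijective on $m$-torsion for every $m$
prime to $p$. (The relative Jacobian is an abelian scheme by
\cite[\S9.4, Proposition~4]{BLR}; now apply \cite[\S1, Lemma~2]{ST}.) We may
thus regard $\rho_\ell$ as a representation on $V$.

\begin{lemma}\label{action}
The restriction of $\rho_\ell$ to $I_K$ factors through $I_K/I_F=I_G$, and
\[
\rho_\ell(\sigma)=S,\qquad\rho_\ell(\nu)=-1,\qquad\rho_\ell(\Frob_F)=\Phi^n.
\]
\end{lemma}

\begin{proof}
Let $\gamma\in G_K$. If $P\in X(\overline K)$ has coordinates $(u,w)$, then
$\gamma P$ has coordinates
\[
\Bigl(\frac{\gamma(\delta)}{\delta}\,\gamma(u)
+\frac{\gamma(\alpha_1)-\alpha_1}{\delta},\ \
\Bigl(\frac{\gamma(s)}{s}\Bigr)^{p}\gamma(w)\Bigr).
\]
By Lemma \ref{roots}, the first of these is integral exactly when $u$ is.
Suppose that $P$ reduces to an affine point $(x,y)$ of $C$. Then the formula
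shows that $\gamma P$ reduces to
\[
\begin{array}{ll}
(x,y) & \text{if }\gamma\in I_F,\\
(x+1,y) & \text{if $\gamma\in I_K$ lifts $\sigma$ (by Lemma \ref{roots}(i))},\\
(x,-y) & \text{if $\gamma\in I_K$ lifts $\nu$},\\
(x^{p^n},y^{p^n}) & \text{if }\gamma=\Frob_F.
\end{array}
\]
The lemma follows, because $\gamma$ fixes $\infty$ and the classes $[P-\infty]$
generate $\Jac(X)(\overline K)$.
\end{proof}

\subsection{The action of Frobenius}

The second identity below is the case of Coleman's theorem \cite{Col} mentioned
in the introduction.

\begin{lemma}\label{gauss}
As endomorphisms of $\Jac(C)$,
\[
\sum_{a\in\F_p}S^a=0\qquad\text{and}\qquad
\Phi+\sum_{a\in\F_p}\leg{a}{p}S^a=0.
\]
\end{lemma}

\begin{proof}
Let $P=(x_0,y_0)\in C(\overline k)$ with $y_0^2\notin\F_p$. The functions $x$
and $y$ are regular away from $\infty$, where they have poles of orders $2$ and
$p$. So each of the functions
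\[
y-y_0\qquad\text{and}\qquad y-y_0(x-x_0)^{(p-1)/2}
\]
has polar divisor $p\cdot\infty$, and hence exactly $p$ zeros.

The first function vanishes at the $p$ points $(x_0+a,y_0)$, $a\in\F_p$. The
second vanishes at the $p-1$ points $\bigl(x_0+a,\leg{a}{p}y_0\bigr)$,
$a\in\F_p^\times$, by Euler's criterion. It also vanishes at
$\Phi(P)=(x_0^p,y_0^p)$, because $x_0^p-x_0=y_0^2$. This last point is distinct
from the others, since $y_0^2\notin\F_p$.

We have thus found both divisors, and their classes are the images of
$[P-\infty]$ under the two endomorphisms in the statement. So each
endomorphism, composed with $P\mapsto[P-\infty]$, is a morphism $C\to\Jac(C)$
that vanishes at all but finitely many points, hence everywhere. As the classes
$[P-\infty]$ generate $\Jac(C)(\overline k)$, both endomorphisms are zero.
\end{proof}

The first identity shows that $S\neq1$ on $V$. By Lemmas \ref{reps} and
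\ref{action}, $\rho_\ell$ is irreducible, even on $I_K$, and $V$ is the sum of
one eigenline $V_\zeta$ of $S$ for each primitive $p$-th root of unity $\zeta$.
By the second identity, $\Phi$ acts on $V_\zeta$ as $-\sum_a\leg{a}{p}\zeta^a$.
This Gauss sum has square $p^*$ \cite[Proposition~6.3.2]{IR}, so $\Phi^2=p^*$
on $V$.

Now put $\psi=\rho_\ell\otimes\chi^{-1}$. It agrees with $\rho_\ell$ on $I_K$,
so it is irreducible. Since $F/K$ is totally ramified, we may take
$\Frob_K=\Frob_F$, and then
\begin{equation}\label{psifrob}
\psi(\Frob_F)=\Bigl(\frac{\Phi}{\sqrt{p^*}}\Bigr)^{n}=
\begin{cases}
1 & \text{if $n$ is even},\\
\Phi/\sqrt{p^*} & \text{if $n$ is odd}.
\end{cases}
\end{equation}

\begin{lemma}\label{kernel}
The representation $\psi$ factors through $G$, and its kernel in $G$ is
contained in $Z$.
\end{lemma}

\begin{proof}
The group $G_N$ is topologically generated by $I_F$ and $\Frob_F^{[N:F]}$. Both
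act trivially under $\psi$, by Lemma \ref{action}, \eqref{psifrob} and
$\Phi^2=p^*$.

Suppose that $\gamma\in G$ and $\psi(\gamma)=1$. Then \eqref{conj} gives
$S=S^{a_\gamma}$, so $a_\gamma=1$. Hence $\gamma$ acts on the roots as a power
of $\sigma$, say $\gamma=\sigma^bz$ with $z\in Z$. By \eqref{conj} again, $z$
commutes with $\sigma$, so $\gamma^2=\sigma^{2b}$. Thus $S^{2b}=1$, which
forces $p\mid b$ and $\gamma=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for even inertia degree]
Here $Z=\{1,\nu\}$ and $\psi(\nu)=-1$, so $\psi$ is faithful by Lemma
\ref{kernel}. Uniqueness is part of Lemma \ref{reps}.
\end{proof}

\section{The case of odd inertia degree}\label{odd}

\begin{proof}[Proof of Theorem \ref{main} for odd inertia degree]
The image of $\Frob_F$ in $G$ is $\phi$, so $\psi(\phi)=\Phi/\sqrt{p^*}$ by
\eqref{psifrob}. From the eigenvalues of $S$ we know that $\tr S^a$ is $p-1$
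for $a=0$, and $-1$ for $a\in\F_p^\times$. Since $\sum_a\leg{a}{p}=0$, Lemma
\ref{gauss} gives, for every $b\in\F_p$,
\begin{equation}\label{trace}
\tr\psi(\sigma^b\phi)
=-\frac1{\sqrt{p^*}}\sum_{a\in\F_p}\leg{a}{p}\tr S^{a+b}
=-\frac{p}{\sqrt{p^*}}\leg{-b}{p}
=-\leg{b}{p}\sqrt{p^*}.
\end{equation}
For $b=1$ this is the trace in the theorem. For $b=0$ it shows that
$\psi(\phi)\neq\pm1$. As $\psi(\nu)=-1$, none of $\nu,\phi,\nu\phi$ lies in the
kernel of $\psi$. So $\psi$ is faithful, by \eqref{Z} and Lemma \ref{kernel}.

Let $\psi'$ be another faithful representation of $G$ of dimension $p-1$ with
$\tr\psi'(\sigma\phi)=-\sqrt{p^*}$. By Lemma \ref{reps} we may assume that
$\psi'$ and $\psi$ coincide on $I_G$, where they are irreducible. Then
$\psi(\phi)^{-1}\psi'(\phi)$ commutes with $\psi(I_G)$, so by Schur's lemma it
is a scalar $\lambda$. Now $\tr\psi'(\sigma\phi)=\lambda\tr\psi(\sigma\phi)$,
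and these traces are equal and non-zero. Hence $\lambda=1$ and $\psi'=\psi$.
\end{proof}

\section{Applications}\label{applications}

The proof yields $\psi$ explicitly, in two forms.

\begin{enumerate}
\item \emph{The character.} If $a_\gamma\ne1$, then by \eqref{conj} the
operator $\psi(\gamma)$ permutes the lines $V_\zeta$ without fixing any, so
$\tr\psi(\gamma)=0$. The remaining elements of $G$ form the subgroup
$\langle\sigma\rangle\times Z$. There the character is given by
$\psi(\nu)=-1$, by $\tr\psi(1)=p-1$, by $\tr\psi(\sigma^b)=-1$ for
$b\in\F_p^\times$ and, when $n$ is odd, by \eqref{trace}.

\item \emph{An inducing character.} The group $G$ permutes the lines $V_\zeta$
transitively, with stabiliser $\langle\sigma\rangle\times Z$. So for any
primitive $p$-th root of unity $\zeta$ we have
$\psi\cong\Ind_{\langle\sigma\rangle\times Z}^{G}\theta$, where
\[
\theta(\sigma)=\zeta,\qquad\theta(\nu)=-1,\qquad
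\theta(\phi)=-\frac1{\sqrt{p^*}}\sum_{a\in\F_p}\leg{a}{p}\zeta^a
\quad(n\text{ odd}).
\]
If $\zeta$ is chosen so that the Gauss sum equals $\sqrt{p^*}$, then
$\theta(\phi)=-1$. This is the description given in \cite[\S6]{Cop}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud,
\emph{N\'eron Models}, Springer, 1990.

\bibitem{BDW} I.~I.~Bouw, D.~K.~Do and S.~Wewers,
Computing the Weil representation of a superelliptic curve, arXiv:2304.08329.

\bibitem{Col} R.~F.~Coleman,
On the Frobenius endomorphisms of Fermat and Artin--Schreier curves,
\emph{Proc. Amer. Math. Soc.} \textbf{102} (1988), 463--466.

\bibitem{Cop3} N.~Coppola,
Wild Galois representations: elliptic curves over a $3$-adic field,
arXiv:1812.05651.

\bibitem{Cop} N.~Coppola,
Wild Galois representations: a family of hyperelliptic curves with large
inertia image, arXiv:2001.08287.

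\bibitem{DH} H.~Davenport and H.~Hasse,
Die Nullstellen der Kongruenzzetafunktionen in gewissen zyklischen F\"allen,
\emph{J. Reine Angew. Math.} \textbf{172} (1935), 151--182.

\bibitem{DD} T.~Dokchitser and V.~Dokchitser,
Euler factors determine local Weil representations, arXiv:1112.4889.

\bibitem{DDMM} T.~Dokchitser, V.~Dokchitser, C.~Maistret and A.~Morgan,
Arithmetic of hyperelliptic curves over local fields, arXiv:1808.02936.

\bibitem{DDM} T.~Dokchitser, V.~Dokchitser and A.~Morgan,
Tate module and bad reduction, arXiv:1809.10208.

\bibitem{IR} K.~Ireland and M.~Rosen,
\emph{A Classical Introduction to Modern Number Theory}, 2nd ed.,
Springer, 1990.

\bibitem{Mel} L.~Melninkas,
Root numbers of $5$-adic curves of genus two having maximal ramification,
arXiv:2102.07745.

\bibitem{OY} N.~Otsubo and T.~Yamazaki,
Motivic Gauss and Jacobi sums, arXiv:2402.06072.

\bibitem{ST} J.-P.~Serre and J.~Tate,
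Good reduction of abelian varieties,
\emph{Ann. of Math.} \textbf{88} (1968), 492--517.

\end{thebibliography}

\end{document}
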